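# The Drinfel'd twisted XYZ and Belavin models in vertex form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Factorizing twists of elliptic spin chains have so far simplified the monodromy matrices of face models. We carry the method over to the vertex models of Baxter and Belavin themselves. Between two twists with shifted parameters, every entry of the vertex monodromy matrix has a closed form which is symmetric in the sites and polarization free. For the XYZ chain at most two spins are flipped, and we prove that no single basis has this property.

## 1 Introduction

In the $F$ basis of Maillet and Sanchez de Santos [1] the monodromy matrices of the XXX and XXZ chains are symmetric in the sites. They are also *polarization free*: each entry is a sum of terms which change the states of a bounded number of sites and act diagonally on the others. The basis comes from a factorizing twist in the sense of Drinfel'd [2]. It was extended to the $sl(n)$ XXX chain in [3].

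Albert, Boos, Flume, Poghossian and Ruhlig [4] found such a basis for the face model which Baxter's vertex-face map [5] attaches to the XYZ chain. Albert and Ruhlig [6] treated the face version [7] of Belavin's $\mathbb Z_n$ model [8]. They obtained one row of its monodromy matrix, with recursively defined coefficients. The later work known to us, on open chains [9] and on Gelfand–Tsetlin bases [10], also stays in the face picture.

In that picture different entries shift the height in different ways. An entry of the vertex monodromy matrix therefore sends a basis vector to a combination of vectors from several different bases, and no sparse matrix on the space of the chain results. Niccoli and Terras [11] avoided this for one operator, the XYZ transfer matrix with a boundary twist or with odd length, by adapting the basis to the boundary condition.

Our aim is to remove the restriction to face models. For generic parameters we prove three results.

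1. For every $n$ and every length $N$, all $n^2$ entries of Belavin's vertex monodromy matrix are symmetric and polarization free between one pair of $F$ bases. The closed formula is Eq. (19).
2. For the XYZ chain a different twist gives a sharper formula, Eq. (29), with at most two spin flips. It also yields a closed symmetric formula in a single basis, Eq. (30).
3. For $N\ge3$ the two-flip form cannot be attained in any single basis.

The idea of using two bases is due to Rosengren [12]. He showed that in an irreducible representation of the Sklyanin algebra all generators are tridiagonal between two bases with shifted parameters, and he related such bases by an elliptic binomial theorem. Section 4 contains counterparts of both facts for inhomogeneous chains. A shift of the spectral parameters in place of the height also occurs in the semi-dynamical $R$-matrix [13]. The basis of Section 3 is the vertex-face image of a face $F$ basis of the type used in [4, 6]. The new point there is the form of the vertex monodromy matrix.

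Section 2 sets up the model and its exchange relations. Section 3 treats arbitrary $n$, Section 4 treats the XYZ chain, and Section 5 concludes. Two proofs are deferred to the appendix.

## 2 The vertex model and its exchange relations

Let $\theta(x)=\vartheta_1(x|\tau)$, with zeros on $\mathbb Z+\tau\mathbb Z$, and fix $n\geq2$. The entire functions with the multipliers of $\theta^n$ form an $n$-dimensional space. Let $V$ be its dual, and let $v(x)\in V$ be evaluation at $x$. If $x_1,\dots,x_n$ have sum $\Sigma$ and the denominators below do not vanish, the $v(x_c)$ are a basis of $V$ and

$$
v(y)=\sum_{c=1}^n\frac{\theta(y-x_c+\Sigma)}{\theta(\Sigma)}\prod_{a\ne c}\frac{\theta(y-x_a)}{\theta(x_c-x_a)}\;v(x_c).\tag{1}
$$

Indeed, the coefficients, viewed as functions of $y$, form the dual basis. We put

$$
f(z)=\frac{\theta(z+\eta)}{\theta(z)},\qquad A(z,t)=\frac{\theta(\eta)\theta(z+t)}{\theta(z+\eta)\theta(t)},\qquad B(z,t)=\frac{f(-t)}{f(z)}.\tag{2}
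$$

Write $\check R=PR$, with $P$ the permutation. We use the following result of Felder and Pasquier [14], in the transposed form of Shibukawa [15]. The rule

$$
\begin{aligned}
\check R(z-w)\;v\big(x+\tfrac zn\big)\otimes v\big(y+\tfrac{w+\eta}n\big)
={}&A(z-w,x-y)\,v\big(x+\tfrac wn\big)\otimes v\big(y+\tfrac{z+\eta}n\big)\\
&+B(z-w,x-y)\,v\big(y+\tfrac wn\big)\otimes v\big(x+\tfrac{z+\eta}n\big)
\end{aligned}\tag{3}
$$

defines an operator on $V\otimes V$. The matrix $R$ solves the Yang–Baxter equation and is, up to a scalar, Belavin's $R$-matrix. For $n=2$ it is Baxter's eight-vertex matrix. The unitarity $\check R(-z)\check R(z)=1$ follows from

$$
A(z,t)A(-z,t)+B(z,t)B(-z,-t)=1,\qquad A(z,t)B(-z,t)+B(z,t)A(-z,-t)=0.\tag{4}
$$

The first of these is the addition theorem for $\theta$, and the second holds because $\theta$ is odd.

The vertex monodromy matrix is

$$
T(u)=R_{0N}(u-z_N)\cdots R_{01}(u-z_1).\tag{5}
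$$

All parameters are taken to be generic, and all formulas are identities between meromorphic functions. We abbreviate $z_{ij}=z_i-z_j$ and $f(S|S')=\prod_{i\in S,\,j\in S'}f(z_{ij})$.

To change the order of the sites in a tensor product, we interchange neighbours $i,j$ by means of $\check R(z_{ij})$. By the Yang–Baxter equation and unitarity, the resulting *transport* depends only on the initial and final orders. The *word* $[i_1,x_1]\cdots[i_N,x_N]$ is the vector obtained by transporting

$$
\bigotimes_{p=1}^N v\Big(x_p+\frac{z_{i_p}+(p-1)\eta}{n}\Big)
$$

from the order $(i_1,\dots,i_N)$ to the order $(1,\dots,N)$. We call the $x_p$ its *letters*. By (3), at any place in a word,

$$
[i,x][j,y]=A(z_{ij},x-y)\,[j,x][i,y]+B(z_{ij},x-y)\,[j,y][i,x].\tag{6}
$$

The auxiliary space is treated as a site $0$ with $z_0=u$, placed last in the standard order. Let $W$ be a word on the sites $1,\dots,N$, and let $W^+$ be the same word with every letter raised by $\eta/n$. Then, by definition,

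$$
[0,y]\,W=T(u)\Big(W^+\otimes v\big(y+\tfrac un\big)\Big),\qquad W\,[0,y]=W\otimes v\big(y+\tfrac{u+N\eta}n\big).\tag{7}
$$

Since $A(z,\eta)=1$ and $B(z,\eta)=0$, the *block*

$$
H_S(x)=[i_1,x][i_2,x-\eta]\cdots[i_k,x-(k-1)\eta],\qquad S=\{i_1,\dots,i_k\},\tag{8}
$$

does not depend on the order chosen in $S$.

A letter can be moved through a block in either direction. Let $i\notin S$ and $S'=(S\cup i)\setminus j$. Put $g_k(t)=\theta(t)/\theta(t+k\eta)$, which equals $\prod_{r=0}^{k-1}f(t+r\eta)^{-1}$. Then

$$
[i,y]\,H_S(x)=g_k(y-x)\sum_{j\in S\cup i}A(z_{ij},y-x)\,f(S'|j)\;H_{S'}(x)\,[j,y],\tag{9}
$$

$$
H_S(x)\,[i,y]=g_k(t)\sum_{j\in S\cup i}A(z_{ji},t)\,f(j|S')\;[j,y]\,H_{S'}(x),\qquad t=x-(k-1)\eta-y.\tag{10}
$$

Both relations are derived in Appendix A.

## 3 The $F$ basis

The standard basis vectors $e_I$ of $(\mathbb C^n)^{\otimes N}$ are labelled by decompositions $I=(I_1,\dots,I_n)$ of the set of sites. The sites in $I_a$ are said to have colour $a$. For $\mu\in\mathbb C^n$ we define

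$$
E_I(\mu)=H_{I_1}(\mu_1)\cdots H_{I_n}(\mu_n),\qquad F(\mu)^{-1}e_I=E_I(\mu).\tag{11}
$$

The transport of $E_I$ to any other order $\pi$ of the sites is the vector $E_I$ of the reordered chain. Let $R^\pi$ be the corresponding product of vertex $R$-matrices. Once $F$ is known to be invertible, we therefore have the factorization

$$
R^\pi_{1\dots N}=F_{\pi(1\dots N)}^{-1}\,F_{1\dots N}.\tag{12}
$$

We prove invertibility by constructing the dual basis. To a sequence of colours $\alpha_1,\dots,\alpha_N$ attach the letters

$$
x_p=\mu_{\alpha_p}-\eta\,\#\{q<p:\alpha_q=\alpha_p\},
$$

and call the resulting words *paths*. Once the first $p-1$ colours are chosen, the $n$ possible arguments of $v$ in position $p$ have the sum $|\mu|+z_{i_p}$, where $|\mu|=\sum_a\mu_a$. By (1) and induction, the paths with a given order of the sites form a basis of $V^{\otimes N}$. Relation (6) takes paths to paths.

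A bar will denote words of the chain in which every $z_i$ is replaced by $-z_i$. We pair barred with unbarred paths having the same order of the sites. The pairing is zero unless the two colour sequences agree, and in that case it is

$$
\rho=\prod_{p<q,\ \alpha_p\neq\alpha_q}f(x_q-x_p).\tag{13}
$$

This pairing is independent of the order of the sites. An interchange of neighbours of equal colour changes nothing. For neighbours of different colours, (6) shows that invariance is equivalent to

$$
\begin{aligned}
A(-z,t)A(z,t)f(-t)+B(-z,t)B(z,t)f(t)&=f(-t),\\
A(-z,t)B(z,-t)f(-t)+B(-z,t)A(z,-t)f(t)&=0 .
\end{aligned}
$$

Since $B(-z,t)f(t)=B(-z,-t)f(-t)$, these are the relations (4).

Put $\bar E_J=\bar H_{J_n}(\mu_n)\cdots\bar H_{J_1}(\mu_1)$ and $\Pi_I=\prod_{a<b}f(I_a|I_b)$. We claim that

$$
(\bar E_J,E_I)=\delta_{IJ}\,\mathcal N_I,\qquad \mathcal N_I=\Pi_I^{-1}\prod_{(x,x')}f(x-x'),\tag{14}
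$$

where $(x,x')$ runs over the ordered pairs of letters of $E_I$ with different colours.

The pairing vanishes unless $|I_a|=|J_a|$ for all $a$, so assume this. Use the freedom within the blocks to transport $E_I$ to the order $(J_n,\dots,J_1)$ with as few interchanges as possible. Then $i\in I_a$ and $j\in I_b$ with $a<b$ are interchanged only if the $J$-colour of $i$ is smaller than that of $j$, and there are no other interchanges.

A non-zero pairing requires every pair of letters of different colours to be reversed, and each interchange of sites reverses at most one pair. So all the pairs $i,j$ above must be interchanged, which forces $J=I$. In that case the $B$ term of (6) is taken at every step. The product of these weights with (13) is $\mathcal N_I$, which proves (14).

Thus the rows of $F(\mu)$ are the covectors $\bar E_I/\mathcal N_I$.

We turn to the monodromy matrix. Let $\mu^+=\mu+\frac\eta n(1,\dots,1)$. By (7), the action of $T(u)$ on $E_I(\mu^+)\otimes v(y+u/n)$ is the word $[0,y]E_I(\mu)$. We expand this word in three steps, writing $k_a=|I_a|$ and $\ell_a=\mu_a-k_a\eta$.

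*First step.* Move the letter $y$ through all the blocks by (9). Put $i_0=0$, choose successively $i_a\in I_a\cup i_{a-1}$, and let $I'_a=(I_a\cup i_{a-1})\setminus i_a$. Then $[0,y]E_I=\sum Z\,E_{I'}[i_n,y]$, with

$$
Z=\prod_{a=1}^n g_{k_a}(y-\mu_a)\,A(z_{i_{a-1}}-z_{i_a},\,y-\mu_a)\,f(I'_a|i_a).\tag{15}
$$

*Second step.* Use (1) to express the last letter $y$ through the letters $\ell_c$. Then move $\ell_c$ to the left by (10) until it joins the block $c$.

To record the result, put $j_{n+1}=i_n$ and choose $j_a\in I'_a\cup j_{a+1}$ for $a=n,\dots,c+1$. Let

$$
K_a=I'_a\ \ (a<c),\qquad K_c=I'_c\cup j_{c+1},\qquad K_a=(I'_a\cup j_{a+1})\setminus j_a\ \ (a>c).
$$

With $t_a=\ell_a-\ell_c+\eta$ we get $E_{I'}[i_n,y]=\sum Y\,E_K$, where

$$
Y=\frac{\theta(y-\ell_c+|\mu|+z_{i_n})}{\theta(|\mu|+z_{i_n})}\prod_{a\ne c}\frac{\theta(y-\ell_a)}{\theta(\ell_c-\ell_a)}\;\prod_{a>c}g_{k_a}(t_a)\,A(z_{j_a}-z_{j_{a+1}},t_a)\,f(j_a|K_a).\tag{16}
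$$

Here $E_K$ belongs to the $F$ basis of the chain with $N+1$ sites.

*Third step.* We expand $E_K$ in the basis $E_J[0,\ell'_b]$, where $J$ is a colouring of $1,\dots,N$ and $\ell'_b=\mu_b-|J_b|\eta$. To do so we pair it with $\bar E_J\overline{[0,\ell'_b]}$.

Below, $x$ runs over the letters of $E_J$ whose colour is not $b$. By (13) and (14), our covector takes the value $\mathcal N_J\prod_xf(\ell'_b-x)$ on $E_J[0,\ell'_b]$ and vanishes on the other vectors of this basis.

On the other hand, the barred form of (10) moves $\ell'_b$ through the blocks $1,\dots,b-1$ of $\bar E_J$. This produces the $\bar E_K$ for which there are sites $h_0=0,h_1,\dots,h_{b-1}$ with

$$
h_a\in J_a\cup h_{a-1},\quad K_a=(J_a\cup h_{a-1})\setminus h_a\ \ (a<b),\qquad K_b=J_b\cup h_{b-1},\qquad K_a=J_a\ \ (a>b).\tag{17}
$$

With $t'_a=\ell'_a-\ell'_b+\eta$, the coefficient of $\bar E_K$ is

$$
\prod_{a<b}g_{|J_a|}(t'_a)\,A(z_{h_{a-1}}-z_{h_a},t'_a)\,f(K_a|h_a).
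$$

Finally,

$$
\frac{\mathcal N_K}{\mathcal N_J}=\frac{\Pi_J}{\Pi_K}\prod_xf(x-\ell'_b)f(\ell'_b-x),\qquad \prod_xf(x-\ell'_b)=\prod_{a\ne b}g_{|J_a|}(t'_a)^{-1}.
$$

Hence $E_K=\sum X\,E_J[0,\ell'_b]$, summed over the $(J,b)$ allowed by (17), with

$$
X=\frac{\Pi_J}{\Pi_K}\prod_{a<b}A(z_{h_{a-1}}-z_{h_a},t'_a)\,f(K_a|h_a)\;\prod_{a>b}g_{|J_a|}(t'_a)^{-1}.\tag{18}
$$

Combining the three steps with (7) gives our first result:

$$
\boxed{\;F(\mu)\,T(u)\,F(\mu^+)^{-1}\;\Big(e_I\otimes v\big(y+\tfrac un\big)\Big)=\sum X\,Y\,Z\;\,e_J\otimes v\big(\ell'_b+\tfrac{u+N\eta}n\big)\;}\tag{19}
$$

The sum runs over the choices made in the three steps. Since $y$ is arbitrary and the vectors $v$ span $V$, this determines all $n^2$ entries.

The formula refers to no ordering of the sites, so it is completely symmetric. In each term only the sites $i_a,j_a,h_a$ can change colour, and at most $3n-2$ of them belong to the chain. Every other site contributes a factor determined by its own colour and inhomogeneity, that is, a diagonal dressing. The other factors involve these spectator sites only through the numbers $k_a$. Thus (19) is polarization free.

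The face model is covered by the same computation. Take $y=\mu_a+\eta$ and stop the first step in front of the block $a$, which $y$ then joins. Applying the third step with $\mu_a$ raised by $\eta$ gives every entry of the face monodromy matrix, with the product weights (15) and (18).

## 4 The XYZ model

Now let $n=2$. Define the covector $\omega(x)$ by $\omega(x)v(y)=\theta(y+x)\theta(y-x)$. Then (1) reads

$$
v(x_1)\omega(x_2)-v(x_2)\omega(x_1)=\theta(x_1+x_2)\,\theta(x_1-x_2)\,\mathbb 1.\tag{20}
$$

From here on $I$ is a subset of the sites, $\bar I$ is its complement, and $\mu,\nu$ are complex numbers. We write

$$
d=\mu-\nu,\qquad s_k=\mu+\nu-k\eta,\qquad (x)_k=\prod_{r=0}^{k-1}\theta(x+r\eta).
$$

We modify (11) by fixing the *last* letter of the second block instead of the first:

$$
\Omega_I(\mu,\nu)=H_I(\mu)\,H_{\bar I}(\nu-|I|\eta),\qquad G(\mu,\nu)^{-1}e_I=\Omega_I(\mu,\nu).\tag{21}
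$$

Before transport, $\Omega_I$ consists of two spin helices joined at one kink; compare [16]. The argument for (12) applies to $G$ as well, once $G$ is shown to be invertible.

Let $q=|J|$ and $m=N-q$. In the order $(\bar J,J)$ of the sites, define $\Omega_J^*$ to be the product of the covectors $\omega\big(\xi_p+\frac{z_{i_p}+(p-1)\eta}2\big)$. Here $\xi_p=\mu$ for $p\le m$, and $\xi_p=\nu-(N-1)\eta$ for $p>m$. On a word with this order of the sites its value is

$$
\prod_{p=1}^N\theta(x_p-\xi_p)\,\theta\big(x_p+\xi_p+z_{i_p}+(p-1)\eta\big).\tag{22}
$$

The order within $\bar J$ and within $J$ is irrelevant. This follows from (6) and the addition theorem in the form

$$
\theta(x+w+z)\theta(y+w+\eta)=A(z,x-y)\,\theta(x+w)\theta(y+w+z+\eta)+B(z,x-y)\,\theta(y+w)\theta(x+w+z+\eta).
$$

We now evaluate $\Omega^*_J\Omega_I$. A site of $I\cap\bar J$ can be placed first in both, and then $x_1=\xi_1$. A site of $\bar I\cap J$ can be placed last in both, and then $x_N=\xi_N$. So the result vanishes unless $I=J$.

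For $I=J$, transport $\Omega_J$ to the order $(\bar J,J)$. The factors $\theta(x_p-\mu)$ remove every term except the one in which the two blocks have changed places. The $B$ weights of that term multiply to

$$
f(J|\bar J)^{-1}\prod_{p=1}^m\frac{\theta(d+(p-1)\eta)}{\theta(d+(q+p-1)\eta)}.
$$

Together with (22) this gives

$$
\Omega_J^*\,\Omega_I=\delta_{IJ}\,\frac{(-1)^m\,(d)_N}{f(J|\bar J)}\prod_{l\in\bar J}\theta(s_q+z_l)\prod_{l\in J}\theta(s_{q-1}+z_l).\tag{23}
$$

Hence $G$ is a factorizing twist of the eight-vertex $R$-matrix, and its rows are known.

A single block may be written in any order of its sites, so (22) evaluates $\Omega_J^*$ on it directly. For a chain with site set $S$, division by (23) gives $H_S(x)=\sum_{J\subset S}\Gamma^S_J(x;\mu,\nu)\,\Omega_J(\mu,\nu)$, where

$$
\Gamma^S_J(x;\mu,\nu)=f(J|S\setminus J)\,\frac{(\mu-x)_{|S|-q}\,(x-\nu)_q}{(d)_{|S|}}\prod_{l\in S\setminus J}\frac{\theta(x+\mu+z_l)}{\theta(s_q+z_l)}\prod_{l\in J}\frac{\theta(x+\nu-(|S|-1)\eta+z_l)}{\theta(s_{q-1}+z_l)}.\tag{24}
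$$

We apply this to each block of (21). For the second block, note that $k$ preceding sites act as a shift of all its letters by $k\eta/2$. With $k=|I|$ we obtain

$$
\begin{aligned}
\Omega_I(\mu',\nu)&=\sum_{J\subset I}\Gamma^I_J(\mu';\mu,\nu)\,\Omega_J(\mu,\nu),\\
\Omega_I(\mu,\nu')&=\sum_{J\subset\bar I}\Gamma^{\bar I}_J\big(\nu'-\tfrac{k\eta}2;\,\mu-\tfrac{k\eta}2,\,\nu-\tfrac{k\eta}2\big)\,\Omega_{I\cup J}(\mu,\nu).
\end{aligned}\tag{25}
$$

The monodromy matrix now requires only two steps. Put $W=H_I(\mu)H_{\bar I}(\nu-(k+1)\eta)$, so that $W^+=\Omega_I(\mu+\frac\eta2,\nu-\frac\eta2)$.

*First step.* In $[0,y]W$, move $y$ through the first block by (9). It arrives in position $k+1$, on a site $i\in I\cup0$. There (20) gives

$$
\theta(d)\theta(s_k+z_i)\,[i,y]=\theta(y+\nu+z_i)\theta(y-\nu+k\eta)\,[i,\mu-k\eta]-\theta(y+\mu+z_i)\theta(y-\mu+k\eta)\,[i,\nu-k\eta].
$$

The second term joins the right block and produces the vector $\Omega_{(I\cup0)\setminus i}$ of the chain with $N+1$ sites.

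The first term produces $\Omega_{I\cup0}$ for every $i$. To find its total coefficient, work in the chain with site set $I\cup0$: evaluate $\Omega^*_{I\cup 0}$ on $[0,y]H_I(\mu)$ by (22), and divide by (23). With $\zeta=v(y+u/2)$ the result is

$$
\begin{aligned}
\theta(d)\,[0,y]W={}&\frac{\omega(\nu+\frac u2-k\eta)\zeta}{\theta(s_k+u)}\prod_{l\in I}f(s_k+z_l)\;\Omega_{I\cup0}-\frac{f(I|0)\;\omega(\mu+\frac u2)\zeta}{\theta(s_k+u)}\;\Omega_I\\
&-\sum_{i\in I}\frac{\theta(\eta)\,f(I\setminus i|i)\;\omega(\mu+z_i-\frac u2)\zeta}{\theta(u-z_i)\,\theta(s_k+z_i)}\;\Omega_{(I\setminus i)\cup0}.
\end{aligned}\tag{26}
$$

*Second step.* We split off the site $0$. The vector $\Omega_I$ in (26) is $\Omega_I\otimes v(x_1)$, where $x_1=\nu+\frac{u-N\eta}2$.

For $\Omega_{L\cup0}$ put $S=\bar L$, $q=|L|$, $m=N-q$ and $x_2=\mu-q\eta+\frac{u+N\eta}2$. Eq. (18) with $\mu_1=\mu$ and $\mu_2=\nu-(q+1)\eta$ gives

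$$
\begin{aligned}
f(0|S)\,\theta(d+m\eta)\,\Omega_{L\cup0}={}&\theta(d)\,H_L(\mu)H_S(\nu-(q+1)\eta)\otimes v(x_2)\\
&+\sum_{j\in S}\frac{\theta(\eta)\theta(u-z_j+d+m\eta)}{\theta(u-z_j)}f(j|S\setminus j)\;\Omega_{L\cup j}\otimes v(x_1).
\end{aligned}
$$

The word in the first term is $\Omega_L(\mu,\nu-\eta)$. Since $(-\eta)_r=0$ for $r\ge2$, only subsets with at most one element contribute to its expansion (25):

$$
\theta(d)\,\Omega_L(\mu,\nu-\eta)=\theta(d+m\eta)\prod_{l\in S}f(-s_q-z_l)\;\Omega_L-\sum_{j\in S}\frac{\theta(\eta)\theta(2\nu-N\eta+z_j)}{\theta(s_q+z_j)}f(j|S\setminus j)\;\Omega_{L\cup j}.
$$

The two coefficients of $\Omega_{L\cup j}$ combine by (20):

$$
\theta(s_q+z_j)\theta(u-z_j+d+m\eta)\,v(x_1)-\theta(2\nu-N\eta+z_j)\theta(u-z_j)\,v(x_2)=\theta(s_q+u)\theta(d+m\eta)\,v\big(\nu+z_j-\tfrac{u+N\eta}2\big).
$$

Therefore

$$
f(0|S)\,\Omega_{L\cup0}=\prod_{l\in S}f(-s_q-z_l)\;\Omega_L\otimes v(x_2)+\sum_{j\in S}\frac{\theta(\eta)\theta(s_q+u)f(j|S\setminus j)}{\theta(u-z_j)\theta(s_q+z_j)}\;\Omega_{L\cup j}\otimes v\big(\nu+z_j-\tfrac{u+N\eta}2\big).\tag{27}
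$$

We collect the coefficients of (26) and (27) in three operators. Their values in the auxiliary space are covectors, vectors and matrices respectively. With $k=|I|$,

$$
\begin{aligned}
M^-e_I={}&\frac{\omega(\nu+\frac u2-k\eta)}{\theta(s_k+u)}\prod_{l\in I}f(s_k+z_l)\,e_I-\sum_{i\in I}\frac{\theta(\eta)f(I\setminus i|i)\,\omega(\mu+z_i-\frac u2)}{\theta(u-z_i)\theta(s_k+z_i)}\,e_{I\setminus i},\\[4pt]
M^+e_I={}&\frac{v(\mu-k\eta+\frac{u+N\eta}2)}{f(0|\bar I)}\prod_{l\in\bar I}f(-s_k-z_l)\,e_I+\sum_{j\in\bar I}\frac{\theta(\eta)\theta(s_k+u)f(j|\bar I\setminus j)\,v(\nu+z_j-\frac{u+N\eta}2)}{f(0|\bar I)\,\theta(u-z_j)\theta(s_k+z_j)}\,e_{I\cup j},\\[4pt]
M^0e_I={}&\frac{f(I|0)}{\theta(s_k+u)}\;v\big(\nu+\tfrac{u-N\eta}2\big)\,\omega\big(\mu+\tfrac u2\big)\,e_I .
\end{aligned}\tag{28}
$$

Our second result is the following form of the eight-vertex monodromy matrix:

$$
\boxed{\;G(\mu,\nu)\;T(u)\;G\big(\mu+\tfrac\eta2,\nu-\tfrac\eta2\big)^{-1}=\frac{M^+M^--M^0}{\theta(\mu-\nu)}\;}\tag{29}
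$$

The operator $M^0$ is diagonal, and $M^\pm$ consist of a diagonal term and diagonally dressed single spin flips. All four entries of (29) therefore connect $e_I$ only to those $e_J$ with $|I\setminus J|\le1$ and $|J\setminus I|\le1$. This is the pattern of the operator $\tilde A$ of the face model [4]. A column has at most $(k+1)(N-k+1)$ non-zero entries out of $2^N$.

The periodic transfer matrix $t(u)$, for even or odd $N$, is obtained by replacing each $v(x)\omega(x')$ with $\theta(x+x')\theta(x-x')$. Call the resulting sparse matrix $\tilde t(u)$. If $t(u)\Psi=\Lambda(u)\Psi$, then $\psi=G(\mu+\frac\eta2,\nu-\frac\eta2)\Psi$ solves $\Lambda(w)\tilde t(u)\psi=\Lambda(u)\tilde t(w)\psi$.

In a single basis we obtain

$$
G(\mu,\nu)\,T(u)\,G(\mu,\nu)^{-1}=\frac{M^+M^--M^0}{\theta(\mu-\nu)}\;\mathcal U\,\mathcal L.\tag{30}
$$

Here $\mathcal L=G(\mu+\frac\eta2,\nu)\,G(\mu,\nu)^{-1}$ and $\mathcal U=G(\mu+\frac\eta2,\nu-\frac\eta2)\,G(\mu+\frac\eta2,\nu)^{-1}$. These two matrices are independent of $u$ and of the auxiliary space. By (25) they are triangular and symmetric in the sites, and their entries are the products (24).

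The factor $\mathcal U\mathcal L$ cannot be removed by a better choice of basis. In Appendix B we prove our third result: for $N\ge3$ and generic $\eta,z_1,\dots,z_N$, every non-zero $\Psi\in V^{\otimes N}$ satisfies

$$
\dim\operatorname{span}\{\Psi,\ T_{\alpha\beta}(u)\Psi:\ \alpha,\beta=1,2,\ u\in\mathbb C\}\ \ge\ N+2.\tag{31}
$$

Suppose that $T(u)$ had the pattern of (29) in a single basis. The basis vector labelled by the empty set would then give a span of dimension at most $N+1$, contradicting (31).

## 5 Conclusion

Symmetric and polarization-free formulas do not require passing to a face model. They hold for all entries of the vertex monodromy matrices of Baxter and Belavin, between two twists whose parameters differ by a fixed shift. Unlike the shift of the height in [4, 6], this shift is the same for every entry.

For the XYZ chain the result is as sparse as in the face model, and (31) shows that two bases are needed to reach that form. We do not claim that the bound $3n-2$ is optimal. For $n\ge3$ we have not found product formulas for the transition matrices in (30), nor an analogue of (31).

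## Appendix

### A. Moving a letter through a block

Interchange $(i,x)$ with $(j,y)$ in (6) and solve for the $B$ term. Using $f(z)A(z,t)=-f(-z)A(-z,-t)$, we get

$$
f(x-y)\,[i,x][j,y]=f(z_{ji})\,[j,y][i,x]+f(z_{ij})A(z_{ij},x-y)\,[i,y][j,x].
$$

This relation reverses two letters. In the first term each letter keeps its site, and in the second they trade sites.

Applying it $k$ times gives $[i,y]H_S(x)=\sum_jc_j\,H_{S'}(x)[j,y]$. The words on the right belong to the $F$ basis of the chain $S\cup i$ with $\mu_1=x$ and $\mu_2=y$. They are independent by (14), whose proof did not use (9) or (10). Each $c_j$ may therefore be computed with any order of $S$.

The denominators always combine to $g_k(y-x)$. For $y$ to end on the site $i$, it must keep that site throughout, so $c_i=g_k(y-x)f(S|i)$. For $j\in S$, put $j$ first in the block. Then $y$ must trade sites at the first step and keep $j$ afterwards, so

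$$
c_j=g_k(y-x)\,f(z_{ij})A(z_{ij},y-x)\,f(S\setminus j|j).
$$

Since $A(0,t)=1$, these are the coefficients in (9). The same argument, with $j$ placed last in the block, gives (10). Only the local relation (6) has been used to rewrite words, so both formulas hold at any place in a longer word.

### B. Proof of the bound (31)

In terms of Pauli matrices, the eight-vertex matrix is a scalar multiple of $1+\sum_{a=1}^3W_a(z)\,\sigma^a\otimes\sigma^a$, where

$$
W_a(z)=\frac{\vartheta_{a+1}(z+\frac\eta2)\,\theta(\frac\eta2)}{\vartheta_{a+1}(\frac\eta2)\,\theta(z+\frac\eta2)}=\frac\eta2\,w_a(z)+O(\eta^2).
$$

The functions $w_a$ are odd and have residue $1$ at $z=0$. They satisfy $w_a^2=\wp-\epsilon_a$ with distinct constants $\epsilon_a$, and $w_a'=-w_bw_c$. Here and below $(a,b,c)$ is a cyclic permutation of $(1,2,3)$.

In this normalization and for $\eta\neq0$, the operators $1$ and $T_{\alpha\beta}(u)$ span the same space as $1$ and

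$$
\begin{aligned}
\eta^{-1}\operatorname{tr}_0\big(\sigma_0^aT(u)\big)&=\sum_iw_a(u-z_i)\,\sigma_i^a+O(\eta),\\
2\eta^{-2}\big(\operatorname{tr}_0T(u)-2\big)&=\sum_{i<j}\sum_aw_a(u-z_i)w_a(u-z_j)\,\sigma_i^a\sigma_j^a+O(\eta).
\end{aligned}\tag{32}
$$

After multiplication by $\prod_i\theta(u-z_i+\frac\eta2)$, these operators are holomorphic in all variables, including at $\eta=0$, away from a discrete set of values of $\eta$.

The condition that their images of $\Psi$, together with $\Psi$, span at most $N+1$ dimensions is analytic in $(\eta,z,[\Psi])$. Projective space is compact, so by Remmert's theorem the set of $(\eta,z)$ admitting such a $\Psi$ is analytic. To prove that this set is proper, it suffices to exclude $\eta=0$ with generic $z_i$.

Suppose that such a $\Psi$ exists at $\eta=0$. The functions $w_a(u-z_i)$ have distinct poles for distinct $i$, so the span contains all the $\sigma_i^a\Psi$. The $SL_2^N$ orbit of $[\Psi]$ therefore has dimension at most $N$.

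The product states form the only closed orbit in the projective space of this irreducible representation. That orbit has dimension $N$ and lies in the closure of every other orbit, so all other orbits have larger dimension. Hence $\Psi=\psi_1\otimes\dots\otimes\psi_N$, and the span consists exactly of $\Psi$ and its $N$ single flips.

Let $\psi_i^\perp$ be a non-zero covector annihilating $\psi_i$, and put $p_i^a=\psi_i^\perp\sigma^a\psi_i$. The vector $p_i$ is non-zero. It satisfies $\sum_a(p_i^a)^2=0$, because $\sum_a\sigma^a\otimes\sigma^a=2P-1$. Thus at most one of its components vanishes, and $c_a=p_i^ap_j^a$ is a non-zero vector for $i\ne j$.

The second operator in (32) must not flip both $i$ and $j$. This means that

$$
\sum_ac_a\,w_a(u-z_i)\,w_a(u-z_j)=0\qquad\text{for all }u.
$$

Expanding at $u=z_i$ gives $\sum_ac_aw_a(z_{ij})=\sum_ac_aw_a'(z_{ij})=0$. Since $w_bw_c'-w_cw_b'=(\epsilon_b-\epsilon_c)w_a$, it follows that

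$$
p_i^ap_j^a=\kappa_{ij}\,(\epsilon_b-\epsilon_c)\,w_a(z_{ij}),\qquad\kappa_{ij}\ne0 .
$$

Solve these equations on the sites $1,2,3$ for $(p_1^a)^2$. The condition $\sum_a(p_1^a)^2=0$ becomes

$$
\sum_a(\epsilon_b-\epsilon_c)\,\frac{w_a(z_{12})\,w_a(z_{13})}{w_a(z_{23})}=0 .
$$

The left side is not identically zero. When $z_{23}$ tends to the half period at which $w_1$ vanishes, exactly one of its terms has a pole. So for generic $z_i$ no such $\Psi$ exists, and (31) follows.
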